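# A short proof of asymptotic non-vanishing of syzygies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Ein–Lazarsfeld non-vanishing theorem for every smooth projective variety, in every characteristic, by writing down the required syzygies. Each is a product of $q$ elementary Koszul cycles. It is not a boundary because one of its coefficients determines a fixed nonzero Čech class.

## 1. Statement and background

Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field $k$. We write line bundles additively and put $H^0(D)=H^0(X,D)$. For line bundles $B,L$ and $V=H^0(L)$, the group $K_{p,q}(X,B;L)$ is the homology of

$$\Lambda^{p+1}V\otimes H^0(B+(q-1)L)\xrightarrow{\ \partial\ }\Lambda^{p}V\otimes H^0(B+qL)\xrightarrow{\ \partial\ }\Lambda^{p-1}V\otimes H^0(B+(q+1)L),$$

where

$$\partial(e_1\wedge\dots\wedge e_p\otimes h)=\sum_j(-1)^{j-1}e_1\wedge\dots\wedge\widehat{e_j}\wedge\dots\wedge e_p\otimes e_jh .$$

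This is the degree $p+q$ part of $\operatorname{Tor}_p^{\operatorname{Sym}V}\big(\bigoplus_m H^0(B+mL),k\big)$, that is, the space of minimal $p$-th syzygies of degree $p+q$.

**Theorem 1.** *Let $A$ be an ample line bundle and let $P,B$ be arbitrary line bundles. Put $L_d=dA+P$ and $r_d=h^0(L_d)-1$, and fix $1\le q\le n$. There are constants $C_1,C_2>0$ such that, for all sufficiently large $d$,*

$$K_{p,q}(X,B;L_d)\neq0\qquad\text{whenever}\qquad C_1d^{\,q-1}\le p\le r_d-C_2d^{\,n-q}.$$

Since $d^{n-q}\le d^{n-1}$, this contains both assertions of the main theorem of Ein and Lazarsfeld [EL, Theorem A], which concerns $B=0$. It also contains their twisted version [EL, Theorem 4.1].

### Previous results

* **Ein and Lazarsfeld** [EL] proved the theorem with upper bound $r_d-C_2d^{n-1}$, and with the bound above when $H^i(X,B)=0$ for $0<i<n$. They use exterior powers of kernel bundles, secant sheaves, induction on dimension, Eagon–Northcott complexes and duality for Koszul cohomology. Zhou [Z] made that method effective for adjoint bundles.
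* **Ein, Erman and Lazarsfeld** [EEL] found a very short monomial proof for projective space, and extended it to Veronese re-embeddings of arithmetically Cohen–Macaulay varieties. It begins by reducing modulo a regular sequence of length $n+1$, and does not cover general $X$ and $L_d$.
* **Park** [P1] proved the complementary vanishing for $p\le Cd^{q-1}$, $q\ge2$. In [P2] he showed that the non-vanishing values of $p$ form an interval and determined the orders of growth of its two ends. This is the strongest result I know, and it includes Theorem 1. That paper also contains the simplest general proof I know. As I recall it, the proof lifts syzygies from hyperplane sections by induction on dimension and draws on [P1].

Apart from [EL], these accounts are from memory, and I could not search the recent literature.

### What is new

The contribution is the proof. It uses no induction on dimension, kernel bundles, Artinian reduction, or previous theorem about syzygies. One construction gives the whole range of $p$, for every $q$. The outside inputs are textbook facts: Serre's theorems on ample bundles, Hilbert polynomials, Čech cohomology, and one application of Bertini, adjunction and Serre duality.

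Several ideas are borrowed. The elementary cycles $\alpha_i$ below appear in [EL, Proposition 5.1], following Ottaviani–Paoletti [OP]. Building syzygies from factorizations of sections goes back to Green–Lazarsfeld [GL], and products of Koszul cycles are used in [BCR]. Testing a single coefficient is the idea of [EEL]. Detecting syzygies by the cohomology of a subscheme is in the spirit of [EL] and [EGHP].

The two new steps remove the restrictions of [EEL]. A product of elementary cycles is a cycle on $X$ itself, so no Cohen–Macaulay hypothesis is needed to lift it. A Čech class independent of $d$ then replaces the monomial calculation.

## 2. The cycle

We call a global section of a line bundle *divisible by* a section $x$ if it is the product of $x$ and a global section of the appropriate line bundle.

**Lemma 2.** *Let $s_1,\dots,s_m,\ v_1,\dots,v_p,\ t_1,\dots,t_l$ be a basis of $V=H^0(L)$. Suppose that each $s_i=x_iu_i$ is a product of global sections of two line bundles, and that each $v_j$ is divisible by some $x_i$. Let $f\in H^0(B+qL)$ be divisible by $u_1\cdots u_m$. If $K_{p,q}(X,B;L)=0$, then*

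$$f=\sum_i s_ih_i+\sum_j t_jh'_j\qquad\text{for some }h_i,h'_j\in H^0(B+(q-1)L).$$

*Proof.* The formula for $\partial$ makes sense on $\Lambda^\bullet V\otimes H^0(D)$ for every line bundle $D$. It satisfies $\partial^2=0$ and the graded Leibniz rule for the product $(\omega\otimes h)(\omega'\otimes h')=\omega\wedge\omega'\otimes hh'$. In particular, a product of cycles is a cycle.

After renumbering the $v_j$, write $v_1\wedge\dots\wedge v_p=\eta_1\wedge\dots\wedge\eta_m$, where $\eta_i$ is a wedge of $v_j$'s divisible by $x_i$. (An empty wedge is $1$.) Every coefficient of $\partial(s_i\wedge\eta_i\otimes1)$ is divisible by $x_i$, so we may define

$$\alpha_i=\frac{\partial(s_i\wedge\eta_i\otimes 1)}{x_i}=\eta_i\otimes u_i+(\text{terms with }s_i\text{ as an exterior factor}).$$

We have $x_i\,\partial\alpha_i=0$ because $\partial^2=0$. As $x_i\ne0$ and $X$ is integral, $\alpha_i$ is a cycle. Write $f=gu_1\cdots u_m$. Then

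$$\alpha=g\,\alpha_1\cdots\alpha_m=v_1\wedge\dots\wedge v_p\otimes f+(\text{terms with some }s_i\text{ as an exterior factor})$$

is a cycle in $\Lambda^pV\otimes H^0(B+qL)$.

By hypothesis $\alpha=\partial\beta$ for some $\beta$. Expand $\beta$ in the given basis and compare the coefficients of $v_1\wedge\dots\wedge v_p$. The only terms of $\beta$ that contribute have the form

$$s_i\wedge v_1\wedge\dots\wedge v_p\otimes h_i\qquad\text{or}\qquad t_j\wedge v_1\wedge\dots\wedge v_p\otimes h_j',$$

and they contribute $s_ih_i$ and $t_jh'_j$. ∎

## 3. Proof of Theorem 1

For a closed subscheme $Y\subseteq X$ and a section $x$ of a line bundle, let $Y_x$ be the open subset of $Y$ where $x$ does not vanish. It is affine if the bundle is ample.

### Step 1. A Čech class independent of $d$

Choose a very ample $H$ such that $K_X-B+H$ is globally generated. We choose $Y\subset X$ of dimension $q-1$ and a class $\xi\in H^{q-1}(Y,B)$ as follows.

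* If $q=1$, let $Y$ consist of $h^0(B)+1$ distinct points. Choose $\xi$ outside the image of $H^0(X,B)$.
* If $q\ge2$, let $Y$ be the smooth intersection of $n-q+1$ general members of $|H|$. The bundle $K_Y-B|_Y=(K_X-B+(n-q+1)H)|_Y$ is globally generated, so $H^{q-1}(Y,B)\ne0$ by Serre duality. Choose $\xi\neq0$.

Take general $x_1,\dots,x_q\in H^0(H)$. Their common zero locus has dimension $n-q$ and misses $Y$. Thus the $q$ affine open sets $Y_{x_i}$ cover $Y$, and $\xi$ is represented by a Čech $(q-1)$-cocycle for this cover [H, III.4.5].

Such a cocycle is a single section of $B$ over $Y_{x_1\cdots x_q}$. It extends to the affine variety $X_{x_1\cdots x_q}$, so it has the form $g/(x_1\cdots x_q)^e$ with $e\geq 1$ and $g\in H^0(B+eqH)$ [H, II.5.14]. Replace $H$ by $eH$ and each $x_i$ by $x_i^e$. Then

$$\xi=\left[\frac{g}{x_1\cdots x_q}\right],\qquad g\in H^0(B+qH). \tag{1}$$

Let $Z\subset X$ be the subscheme defined by these $x_1,\dots,x_q$. It has dimension $n-q$ and is disjoint from $Y$.

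### Step 2. The range of $p$

The sections $x_1,\dots,x_q$ define surjections of sheaves

$$\mathcal O_X(-H)^{\oplus q}\to\mathcal I_Z\qquad\text{and}\qquad\mathcal O_X(-H)^{\oplus q}\to\mathcal O_Y .$$

Let $L=L_d$ with $d\gg0$. Then $L-H$ is globally generated, so $L$ is very ample. By Serre vanishing for the two kernels, both maps are surjective on global sections after twisting by $L$. Hence the space

$$E=x_1H^0(L-H)+\dots+x_qH^0(L-H)\subseteq V$$

equals $H^0(\mathcal I_Z\otimes L)$ and restricts onto $H^0(Y,L)$. In particular, $\dim E\ge r_d+1-h^0(Z,L)$. We shall prove that

$$K_{p,q}(X,B;L)\ne0\qquad\text{whenever}\qquad h^0(Y,L)\le p+q\le\dim E. \tag{2}$$

This implies the theorem. Indeed, $Y$ and $Z$ are fixed schemes of dimensions $q-1$ and $n-q$, so there are $C_1,C_2>0$ with

$$h^0(Y,L_d)\le C_1d^{q-1}\qquad\text{and}\qquad h^0(Z,L_d)+q\le C_2d^{n-q}$$

for all large $d$. From now on, fix $p$ in the range (2).

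### Step 3. A basis of $V$

Replace $x_1,\dots,x_q$, one at a time, by multiples $s_i=x_iu_i$ with $u_i\in H^0(L-H)$, keeping the property that the $q$ sections have no common zero on $Y$. To see that this is possible, consider the turn of $x_i$. The common zero locus on $Y$ of the other $q-1$ sections is projective and lies in the affine set $Y_{x_i}$, so it is finite. Since $L-H$ is globally generated, we can choose $u_i$ vanishing at none of its points.

The sections $s_1,\dots,s_q$ are linearly independent on $Y$. Otherwise $q-1$ of them would have no common zero on $Y$, which is impossible because $L$ is very ample and $\dim Y=q-1$.

The space $E$ is spanned by sections divisible by some $x_i$, and it restricts onto $H^0(Y,L)$. Add such sections to $s_1,\dots,s_q$ until the restrictions form a basis of $H^0(Y,L)$. By the inequalities in (2), we can continue adding such sections until we have exactly $p+q$ linearly independent elements

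$$s_1,\dots,s_q,\ v_1,\dots,v_p\in E .$$

Their restrictions span $H^0(Y,L)$. We can therefore complete them to a basis of $V$ by sections $t_1,\dots,t_l$ that vanish on $Y$.

### Step 4. Non-vanishing

Suppose that $K_{p,q}(X,B;L)=0$. Apply Lemma 2 to this basis and to $f=gu_1\cdots u_q\in H^0(B+qL)$, and restrict to $Y$. The $t_j$ vanish there, so

$$gu_1\cdots u_q=s_1h_1+\dots+s_qh_q\quad\text{on }Y,\qquad h_i\in H^0(X,B+(q-1)L).$$

Dividing by $s_1\cdots s_q$ gives

$$\frac{g}{x_1\cdots x_q}=\sum_{i=1}^q\frac{h_i}{s_1\cdots\widehat{s_i}\cdots s_q}\qquad\text{on }Y_{s_1\cdots s_q}. \tag{3}$$

The sets $Y_{s_i}\subseteq Y_{x_i}$ form an affine cover of $Y$ refining the cover of Step 1. By (1), the left side of (3) represents $\xi$ on this finer cover.

If $q=1$, then (3) says that $\xi=h_1|_Y$ with $h_1\in H^0(X,B)$. If $q\ge2$, the $i$-th summand on the right is a section of $B$ over $\bigcap_{j\ne i}Y_{s_j}$. The right side is then a Čech coboundary, so $\xi=0$.

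Either conclusion contradicts the choice of $\xi$. This proves (2), and hence Theorem 1. ∎

## 4. The effective Veronese bounds

Lemma 2 also gives the paper's effective result [EL, Theorems B and 6.1]. The choice of monomials and the range of $d$ below are those of [EEL].

**Theorem 3.** *Let $1\le q\le n$, $b\ge0$ and $d\ge b+q+1$. Then $K_{p,q}(\mathbf P^n,\mathcal O(b);\mathcal O(d))\neq0$ for*

$$\binom{d+q}{q}-\binom{d-b-1}{q}-q\ \le\ p\ \le\ \binom{d+n}{n}-\binom{d+n-q}{n-q}+\binom{n+b}{n-q}-q-1 .$$

*Proof.* Let $z_0,\dots,z_n$ be the coordinates. For $0\le i\le q$, factor $s_i=z_i^d$ as $x_iu_i$, where

$$x_0=z_0^{d-b-q},\quad u_0=z_0^{b+q},\qquad x_i=z_i,\quad u_i=z_i^{d-1}\quad(1\le i\le q).$$

The monomial $f=u_0u_1\cdots u_q$ has degree $b+qd$.

Let $\mathcal D$ be the set of degree $d$ monomials dividing $f$. These are the degree $d$ monomials in $z_0,\dots,z_q$, except for the multiples of $z_0^{b+q+1}$ and for $s_1,\dots,s_q$. So $|\mathcal D|$ is the stated lower bound.

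Let $\mathcal E$ be the set of degree $d$ monomials, other than $s_0,\dots,s_q$, that are divisible by some $x_i$. There are $\binom{d+n}{n}-\binom{d+n-q}{n-q}$ degree $d$ monomials involving one of $z_1,\dots,z_q$. Exactly $\binom{n+b}{n-q}$ of the remaining ones are divisible by $x_0$. So $|\mathcal E|$ is the stated upper bound.

Since $d>b+q$, we have $\mathcal D\subseteq\mathcal E$. For $p$ in the stated range, choose distinct monomials $v_j$ with $\mathcal D\subseteq\{v_1,\dots,v_p\}\subseteq\mathcal E$. Let the $t_j$ be the degree $d$ monomials other than the $s_i$ and the $v_j$. No $s_i$ or $t_j$ divides $f$, so $f$ is not in the monomial ideal they generate. Lemma 2, with $m=q+1$, shows that $K_{p,q}\ne0$. ∎

## References

The proofs rely only on standard material such as [H]. The other works are cited for credit and comparison.

* **[BCR]** W. Bruns, A. Conca, T. Römer, *Koszul homology and syzygies of Veronese subalgebras*, Math. Ann. 351 (2011).
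* **[EEL]** L. Ein, D. Erman, R. Lazarsfeld, *A quick proof of nonvanishing for asymptotic syzygies*, Algebraic Geometry 3 (2016).
* **[EGHP]** D. Eisenbud, M. Green, K. Hulek, S. Popescu, *Restricting linear syzygies: algebra and geometry*, Compos. Math. 141 (2005).
* **[EL]** L. Ein, R. Lazarsfeld, *Asymptotic syzygies of algebraic varieties*, Invent. Math. 190 (2012).
* **[GL]** M. Green, R. Lazarsfeld, *The nonvanishing of certain Koszul cohomology groups*, appendix to M. Green, *Koszul cohomology and the geometry of projective varieties*, J. Differential Geom. 19 (1984).
* **[H]** R. Hartshorne, *Algebraic Geometry*, Springer, 1977.
* **[OP]** G. Ottaviani, R. Paoletti, *Syzygies of Veronese embeddings*, Compos. Math. 125 (2001).
* **[P1]** J. Park, *Asymptotic vanishing of syzygies of algebraic varieties*, Comm. Amer. Math. Soc. 2 (2022).
* **[P2]** J. Park, *Asymptotic nonvanishing of syzygies of algebraic varieties*, available on arXiv.
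* **[Z]** X. Zhou, *Effective non-vanishing of asymptotic adjoint syzygies*, Proc. Amer. Math. Soc. 142 (2014).
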